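\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}{\noindent{\sc Proof}: }
\newcommand{\done}{\hfill\framebox{}\medskip}
\newcommand{\tf}{\tilde f}

\begin{document}

\title{\Large On Contraction Coefficients and Csisz\'ar's $f$-divergences:\\
Best Possible Inequalities and the Role of Matrix Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta_f(K)$ and $\eta_2(K)$ be the contraction coefficients of a channel $K$
for an $f$-divergence and for the $\chi^2$ divergence. Choi, Ruskai and Seneta
proved that $\eta_f=\eta_2$ when $f$ is operator convex. We find all the convex
functions for which this identity holds. If $\tf$ is $f$ minus its tangent at $1$
and $r(u)=(u-1)^2/\tf(u)$, then $\eta_f(K)=\eta_2(K)$ for every $K$ if and only if
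$r$ has a finite positive limit $r(1)$ at $1$ and $[r(u)-r(1)]/(u-1)$ is
nonincreasing. For arbitrary convex $f$ we determine the least upper bound of
$\eta_f$ given $\eta_2$, and the {\em best possible} constant in
$\eta_f\le C_f\,\eta_2$. This constant is finite whenever $0<f''(1)<\infty$. For
instance, the power divergences satisfy $\eta_2\le\eta_{(\alpha)}\le4\eta_2$ for
every real $\alpha$, and $\eta_{(\alpha)}\equiv\eta_2$ exactly when
$-1\le\alpha\le2$. Finally, we show that matrix convexity of order $n$ is
equivalent to a data processing inequality for less noisy channels having $n-1$
ambiguous outputs. In particular, an $f$-divergence respects the less noisy order
if and only if $f$ is operator convex.
\end{abstract}

\section{Introduction}

Which properties of the information divergence $D$ are shared by other divergences
has been a recurring question since $f$-divergences were introduced
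\cite{Csiszar67}. Two of these properties are used constantly, and often together.
One is Pinsker's inequality $D\ge\frac12V^2$, where $V$ is the variational
distance. The other is the strong data processing inequality, according to which a
noisy channel reduces $D$ by a fixed factor. The first is by now well understood
for general divergences. Gilardoni \cite{Gilardoni} gave conditions under which it
holds with best possible coefficients, and Harremo\"es and Vajda \cite{HV}
determined the joint range of any two $f$-divergences. This paper treats the
corresponding questions for the second.

Let $P$ and $Q$ be probability measures with densities $p$ and $q$ with respect to
$\mu$. For a convex $f:(0,\infty)\to\mathbb R$ with $f(1)=0$, put
$D_f(P,Q)=\int p\,f(q/p)\,d\mu$. The choices $-\log u$, $|u-1|$ and $(u-1)^2$ give
$D$, $V$ and $\chi^2$. The power divergence $D_{(\alpha)}$, or relative information
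of type $1-\alpha$, is generated by $(u^\alpha-1)/[\alpha(\alpha-1)]$, and by
$-\log u$ and $u\log u$ when $\alpha=0$ and $\alpha=1$. The {\em contraction
coefficient} of a channel (Markov kernel) $K$ is
\[
\eta_f(K)=\sup\left\{\frac{D_f(PK,QK)}{D_f(P,Q)}:\ 0<D_f(P,Q)<\infty\right\}.
\]
We write $\eta_V$, $\eta_2$ and $\eta_{(\alpha)}$ for the coefficients of $V$,
$\chi^2$ and $D_{(\alpha)}$.

It is known that $\eta_f\le\eta_V\le\sqrt{\eta_2}$, and that $\eta_2\le\eta_f$ when
$f''(1)>0$; see \cite{Cohen93,CKZ,PW}. Ahlswede and G\'acs \cite{AG} discovered
that $D$ and $\chi^2$ have the same coefficient for every channel. Choi, Ruskai and
Seneta \cite{CRS} extended this to all non-affine operator convex $f$. Makur and
Zheng \cite{MZ}, following Makur and Polyanskiy \cite{MP}, showed further that all
these divergences define the same partial order on channels, the {\em less noisy}
order of K\"orner and Marton \cite{KM}. Ordentlich and Polyanskiy \cite{OP} proved
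the conjecture of Cohen, Kemperman and Zb\u aganu \cite{CKZ} that two input letters
suffice to compute any $\eta_f$. For more general $f$ there are linear bounds in
terms of the $\chi^2$ coefficient when the input distribution is held fixed
\cite{Raginsky,MZ,GZB}. Their constants deteriorate as the smallest input
probability tends to zero, so they do not bound $\eta_f(K)$. As far as we know, it
has not been determined for which $f$ the theorems of \cite{CRS} and \cite{MZ} are
true, nor how far apart $\eta_f$ and $\eta_2$ can be otherwise.

Our objective is to answer these questions. The first answers involve the ratio
\begin{equation}\label{ratio}
r(u)=\frac{(u-1)^2}{\tf(u)},\qquad \tf(u)=f(u)-f'(1)(u-1),
\end{equation}
on which \cite{Gilardoni} is based. There it is shown that
$D_f\ge\frac12f''(1)V^2$ provided that $r$ lies {\em below its tangent} at $1$. We
will show in Theorem \ref{thm.equal} that
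\begin{quote}
$\eta_f(K)=\eta_2(K)$ for every channel $K$ if and only if $r$ is finite and lies
{\em above its chord} on every interval $[a,b]$ with $a<1<b$.
\end{quote}
Every positive concave $r$ qualifies, so $f$ need not even be differentiable, while
operator convex functions are analytic. For arbitrary $f$, Theorem \ref{thm.range}
gives the least upper bound of $\eta_f$ when $\eta_2$ is prescribed, and Corollary
\ref{cor.const} gives the best constant in $\eta_f\le C_f\,\eta_2$. By Theorem
\ref{thm.finite} this constant is finite whenever $0<f''(1)<\infty$, and it is
bounded on both sides in terms of the best constant in Pinsker's inequality for
$D_f$. Thus all these divergences have the same contraction coefficient up to a
factor which depends neither on the channel nor on its alphabets.

Operator convexity is therefore far from necessary in \cite{CRS}. We show that it
is necessary in \cite{MZ}, and that each matrix size has its own meaning in terms
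of classical channels. By Theorem \ref{thm.hier}, $f$ is convex on $n\times n$
matrices if and only if $D_f$ respects, in the presence of side information, less
noisy domination by binary input channels with at most $n-1$ ambiguous outputs. The
case $n=1$ is the usual data processing inequality, and $n=2$ concerns erasure
channels.

Section 2 reduces contraction coefficients to a moment problem on an interval.
Section 3 deals with inequalities between $\eta_f$ and $\eta_2$, Section 4 with
their equality, and Section 5 with the less noisy order. Section 6 notes what our
method leaves open. Two lemmas on matrix convex functions are proved in the
Appendix.

\section{Notation and preliminary considerations}

Unless otherwise stated, $f$ is convex and not affine, and $f(1)=0$. In
(\ref{ratio}), $f'(1)$ is any fixed subgradient, so that $\tf\ge0$,
$D_{\tf}=D_f$ and $0<r(u)\le\infty$ for $u\ne1$. We call $f$ {\em regular} if $r$
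has a finite positive limit $r(1)$ at $1$. This is the case, with $r(1)=2/f''(1)$,
if $f$ is twice differentiable at $1$ and $f''(1)>0$. For regular $f$, convexity
implies that $r$ is finite everywhere.

We adopt the usual conventions for vanishing densities and use the following
standard facts \cite{LV}. An $f$-divergence is jointly convex, does not increase
under a channel, is lower semicontinuous on finite spaces, and is the supremum of
its values on finite partitions. Given $P$ and $Q$, the measures
\begin{equation}\label{mix}
P_\epsilon=(1-\epsilon)P+\epsilon\,\frac{P+Q}2,\qquad
Q_\epsilon=(1-\epsilon)Q+\epsilon\,\frac{P+Q}2
\end{equation}
have a likelihood ratio bounded away from $0$ and $\infty$, and
$D_f(P_\epsilon,Q_\epsilon)\le D_f(P,Q)$ by convexity.

The letter $J$ denotes an interval $[a,b]$ with $0<a<1<b<\infty$. Let $\Sigma_J$ be
the set of probability measures on $J$ with mean $1$, and write
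$\sigma[\phi]=\int\phi\,d\sigma$. Let $\sigma_J\in\Sigma_J$ be the measure carried
by the endpoints, which gives mass $(b-1)/(b-a)$ to $a$ and $(1-a)/(b-a)$ to $b$.
Let $\Lambda_J$ be the set of affine functions which are positive on $J$. For
$\lambda\in\Lambda_J$ put
\[
h_\lambda(u)=\frac{(u-1)^2}{\lambda(u)},\qquad\mbox{so that}\qquad
\sigma_J[h_\lambda]=\frac{w_a}{\lambda(a)}+\frac{w_b}{\lambda(b)},
\]
where $w_a=(1-a)^2\sigma_J(\{a\})$ and $w_b=(b-1)^2\sigma_J(\{b\})$.

A {\em two-point pair} consists of two distinct probability measures which are
carried by the same two (measurably separated) points and give positive mass to
both. If we label each point by its likelihood ratio, such a pair becomes
$P_J=\sigma_J$, $Q_J=u\,\sigma_J$ for some $J$. The {\em profile} of a channel $K$
with inputs $\{a,b\}$ is the law $\sigma$ of $W=d(Q_JK)/d(P_JK)$ under $P_JK$.
Since $aP_J\le Q_J\le bP_J$, we have $\sigma\in\Sigma_J$, and clearly
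\[
D_f(P_J,Q_J)=\sigma_J[f],\qquad D_f(P_JK,Q_JK)=\sigma[f].
\]
The next lemma is a form of the formula for binary input channels in \cite{PW}.

\begin{lemma}\label{lem.profile}
Every $\sigma\in\Sigma_J$ is the profile of a channel whose output alphabet is the
support of $\sigma$. Any channel with profile $\sigma$ satisfies
\[
\eta_2(K)=\sup_{\lambda\in\Lambda_J}\frac{\sigma[h_\lambda]}{\sigma_J[h_\lambda]}.
\]
\end{lemma}

\pf The channel
\begin{equation}\label{canonical}
K(a,du)=\frac{b-u}{b-1}\,\sigma(du),\qquad K(b,du)=\frac{u-a}{1-a}\,\sigma(du)
\end{equation}
has $P_JK=\sigma$ and $Q_JK=u\,\sigma$, which proves the first claim. Now let $K$
be any channel with profile $\sigma$. The distributions $R$ with full support on
$\{a,b\}$ are the measures $\lambda P_J$ with $\lambda\in\Lambda_J$ and
$\lambda(1)=1$. Any other distribution has the form $R'=R+t(Q_J-P_J)$. As $R$ is a
linear combination of $P_J$ and $Q_J$, the density of $RK$ with respect to $P_JK$
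is $\lambda(W)$. Hence
\begin{equation}\label{chi}
\chi^2(R,R')=t^2\sigma_J[h_\lambda],\qquad \chi^2(RK,R'K)=t^2\sigma[h_\lambda].
\end{equation}
If $R$ does not have full support, then $\chi^2(R,R')$ is $0$ or $\infty$. \done

The following reduction is due to Ordentlich and Polyanskiy \cite{OP} for countable
alphabets. We include a proof for general spaces.

\begin{lemma}\label{lem.binary}
Let $g$ be any convex function with $g(1)=0$ and let $c\ge0$. If
$D_f(PK,QK)\le D_g(P,Q)+c$ holds for all two-point pairs, then it holds for all $P$
and $Q$.
\end{lemma}

\pf Passing to a finite partition, we may assume that the output alphabet is
finite. By (\ref{mix}) and lower semicontinuity, we may also assume that $U=dQ/dP$
is bounded away from $0$ and $\infty$. Let
$\delta=\int(U-1)_+\,dP=\int(1-U)_+\,dP$, which is positive unless $P=Q$. On the
set $\{(x,x'):U(x)<1<U(x')\}$ define
\[
\pi(dx,dx')=\delta^{-1}[U(x')-U(x)]\,P(dx)\,P(dx').
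\]
Let $(P_{xx'},Q_{xx'})$ be the two-point pair on $\{x,x'\}$ whose likelihood ratios
are $U(x)$ and $U(x')$. Integration shows that $\int P_{xx'}\,d\pi$ and
$\int Q_{xx'}\,d\pi$ are the restrictions of $P$ and $Q$ to $\{U\ne1\}$. In
particular $\pi$ has mass at most $1$, and
$D_g(P,Q)=\int D_g(P_{xx'},Q_{xx'})\,d\pi$. Since $P$ and $Q$ agree on $\{U=1\}$,
joint convexity gives
\[
D_f(PK,QK)\le\int D_f(P_{xx'}K,Q_{xx'}K)\,d\pi\le D_g(P,Q)+c.
\]
\done

\begin{corollary}\label{cor.binary}
The supremum defining $\eta_f(K)$ may be restricted to two-point pairs. If $f$ is
regular, then $\eta_2(K)\le\eta_f(K)$.
\end{corollary}

\pf For the first claim take $c=0$ and let $g$ be a multiple of $f$. For the
second, let $(P,Q)$ be a two-point pair and $Q_t=P+t(Q-P)$. As $t\downarrow0$,
$t^{-2}D_f(P,Q_t)\to\chi^2(P,Q)/r(1)$. The same holds after applying $K$, because
the likelihood ratio remains bounded. \done

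\section{Best possible inequalities}

Suppose that a line $\lambda\in\Lambda_J$ lies below $r$ on $J\setminus\{1\}$. Then
$\tf\le h_\lambda$ on $J$, and a channel with profile $\sigma$ satisfies
\begin{equation}\label{idea}
\sigma[f]\le\sigma[h_\lambda]\le\eta_2(K)\,\sigma_J[h_\lambda].
\end{equation}
This reverses the device of \cite{Gilardoni}, where a line above $r$ gives a lower
bound on $D_f$. One might expect to do better with mixtures of several functions
$h_\lambda$. We will see that a single line always gives the best possible result,
provided that it may depend on $J$ and may have negative slope.

For a continuous $\phi$ on $J$ let
$\phi^\wedge(1)=\max_{\sigma\in\Sigma_J}\sigma[\phi]$, which is the value at $1$ of
the least concave majorant of $\phi$ on $J$. For $0\le s\le1$ define
\[
\Psi_J(s)=\inf_{\lambda\in\Lambda_J}
\left\{s\,\sigma_J[h_\lambda]+(f-h_\lambda)^\wedge(1)\right\},\qquad
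\Psi_f(s)=\sup_{J:\ \sigma_J[f]>0}\frac{\Psi_J(s)}{\sigma_J[f]}.
\]

\begin{theorem}\label{thm.range}
{\bf (Joint range of contraction coefficients).} For $0\le s\le1$,
\[
\sup\{\eta_f(K):\ \eta_2(K)\le s\}=\Psi_f(s).
\]
More generally, let $g$ be convex with $g(1)=0$ and let $c\ge0$. The inequality
$D_f(PK,QK)\le D_g(P,Q)+c$ holds for all $P$, $Q$ and all $K$ with
$\eta_2(K)\le s$ if and only if $\Psi_J(s)\le\sigma_J[g]+c$ for every $J$.
\end{theorem}

\pf Restricting a channel to two inputs does not increase $\eta_2$. By Lemmas
\ref{lem.profile} and \ref{lem.binary}, both statements therefore follow from the
identity
\begin{equation}\label{duality}
\max\left\{\sigma[f]:\ \sigma\in\Sigma_J,\
\sigma[h_\lambda]\le s\,\sigma_J[h_\lambda]\mbox{ for all }
\lambda\in\Lambda_J\right\}=\Psi_J(s).
\end{equation}
Parametrize $\lambda$ by $\xi=(1/\lambda(a),1/\lambda(b))\in(0,\infty)^2$, and write
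$h_\xi$ for $h_\lambda$. If $u=\theta a+(1-\theta)b$, then
\begin{equation}\label{harmonic}
h_\xi(u)=(u-1)^2\left(\frac\theta{\xi_1}+\frac{1-\theta}{\xi_2}\right)^{-1}.
\end{equation}
A weighted harmonic mean is concave and positively homogeneous in $\xi$, while
$\sigma_J[h_\xi]=w_a\xi_1+w_b\xi_2$ is linear. Hence
\[
L(\sigma,\xi)=\sigma[f]-\sigma[h_\xi]+s\,\sigma_J[h_\xi]
\]
is convex and continuous in $\xi$. It is also affine and continuous in $\sigma$ on
the weakly compact convex set $\Sigma_J$. Sion's minimax theorem \cite{Sion} gives
$\max_\sigma\inf_\xi L=\inf_\xi\max_\sigma L$, and the right hand side is
$\Psi_J(s)$. By homogeneity, $\inf_\xi L(\sigma,\xi)$ equals $\sigma[f]$ if
$\sigma$ satisfies the constraints in (\ref{duality}), as $\delta_1$ does, and
equals $-\infty$ otherwise. \done

{\sc Remark 1}. For regular $f$, every pair $(\eta_2(K),\eta_f(K))$ lies in the
region $s\le t\le\Psi_f(s)$, and every $(s,t)$ with $s\le t<\Psi_f(s)$ occurs. To
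see the latter, use $K$ with probability $\tau$ and an erasure channel of erasure
probability $1-e$ otherwise, and reveal which one was used. This changes every
contraction coefficient $\eta$ into $\tau\eta+(1-\tau)e$. Start from $K$ with
$\eta_2\le s$ and $\eta_f>t$. Mix with $e=1$ to raise $\eta_2$ to $s$, and then
with $e=s$ to lower $\eta_f$ to $t$.

{\sc Remark 2}. We have $\Psi_J(1)=\sigma_J[f]$. Thus the case $s=1$ is the known
reduction of linear inequalities between two $f$-divergences to two-point pairs
\cite{HV}.

\medskip
Let $C_f\in[0,\infty]$ be the smallest constant such that
$\eta_f(K)\le C_f\,\eta_2(K)$ for every $K$. It is determined by (\ref{idea})
alone.

\begin{corollary}\label{cor.const}
Let $0\le C<\infty$. Then $C_f\le C$ if and only if for every $J$ with
$\sigma_J[f]>0$ there is a $\lambda\in\Lambda_J$ such that
\[
\lambda\le r\ \mbox{ on }J\setminus\{1\}\qquad\mbox{and}\qquad
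\frac{w_a}{\lambda(a)}+\frac{w_b}{\lambda(b)}\le
C\left[\frac{w_a}{r(a)}+\frac{w_b}{r(b)}\right].
\]
\end{corollary}

\pf The last inequality reads $\sigma_J[h_\lambda]\le C\sigma_J[f]$, so sufficiency
follows from (\ref{idea}) and Corollary \ref{cor.binary}.

Conversely, if $C_f\le C$, then $\Psi_J(s)\le Cs\,\sigma_J[f]$ for all $s$. Taking
$s=1/k$, choose $\xi_k$ with
\[
k^{-1}\sigma_J[h_{\xi_k}]+(\tf-h_{\xi_k})^\wedge(1)\le k^{-1}C\sigma_J[f]+k^{-2}.
\]
Both terms on the left are nonnegative, the second because $\delta_1\in\Sigma_J$.
Hence a subsequence of $\xi_k$ converges to some $\xi\in[0,\infty)^2$. For each
$u$, (\ref{harmonic}) extends continuously to this closed quadrant. In the limit,
$\sigma_J[h_\xi]\le C\sigma_J[f]$, and $\sigma[\tf-h_\xi]\le0$ for every
$\sigma\in\Sigma_J$ with two atoms. Put one atom at $u\ne1$ and the other at the
point $v$ which is at distance $\delta$ from $1$ on the opposite side. This gives
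\[
\delta\,[\tf(u)-h_\xi(u)]\le|u-1|\,[h_\xi(v)-\tf(v)]\le|u-1|\,h_\xi(v)=O(\delta^2).
\]
Letting $\delta\downarrow0$, we get $\tf\le h_\xi$ on $J$. Since $\sigma_J[f]>0$,
$\tf$ is positive at some interior point of $J$. This forces $\xi_1,\xi_2>0$, so
$\xi$ corresponds to a line with the required properties. \done

We show next that $C_f$ is finite for all regular $f$. Let $c_f$ be the largest
constant such that $D_f\ge c_fV^2$, and let $M_f=\sup\{1/r(u):\frac13\le u\le3\}$.
If $f$ is regular, then $M_f<\infty$. Moreover, convexity gives
$\tf(u)\ge\kappa(u-1)^2/(1+u)$ for some $\kappa>0$, so that $c_f\ge\kappa/2>0$ by
the Cauchy--Schwarz inequality.

\begin{theorem}\label{thm.finite}
{\bf (Comparison of all regular divergences).}
(i) If $f$ is regular, then
\[
\frac1{r(1)\,c_f}\le C_f\le\max\left\{4,\frac{2M_f}{c_f}\right\}.
\]
(ii) If $r$ is monotone on $(0,\infty)\setminus\{1\}$, then $C_f\le4$. The constant
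$4$ is best possible in this class.
\end{theorem}

\pf We begin with the upper bounds, for which it suffices to consider two-point
pairs. Label the inputs $\pm1$, and let $P$ and $Q$ give them masses $(1\pm A)/2$
and $(1\pm B)/2$. Here $|A|,|B|<1$ and $V=V(P,Q)=|B-A|$. Write the two rows of $K$
as $(1\pm z)m$, where $m$ is their average and $|z|\le1$. Put
$u(z)=(1+Bz)/(1+Az)$ and
\[
F(z)=(1+Az)\,\tf(u(z))=\frac{V^2z^2}{(1+Az)\,r(u(z))}.
\]
The function $F$ is convex and nonnegative, and $F(0)=0$. We have
\[
D_f(PK,QK)=\int F(z)\,dm,\qquad d:=D_f(P,Q)=\tfrac12[F(1)+F(-1)].
\]
Comparing the uniform input with the point mass at $+1$ shows that
$\int z^2\,dm\le\eta_2(K)$. Therefore a bound $F(z)\le Cz^2d$ on $[-1,1]$, valid
for all $A$ and $B$, implies $C_f\le C$.

If $|z|\ge\frac12$, convexity gives $F(z)\le2|z|d\le4z^2d$. If $|z|\le\frac12$,
then $\frac13\le u(z)\le3$, and $F(z)\le2M_fV^2z^2\le(2M_f/c_f)z^2d$. This proves
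the upper bound in (i).

If $r$ is monotone, label the inputs so that $r(u(z))\ge r(u(1))$ for all $z\ne0$.
Then $F(z)\le z^2F(1)(1+A)/(1+Az)$. For $z\ge0$ this is at most
$2z^2F(1)\le4z^2d$. For $z=-t<0$ it gives $(1-t)F(-t)\le2t^2F(1)$, while convexity
gives $2tF(-t)\le2t^2F(-1)$. Adding these, $(1+t)F(-t)\le4t^2d$. Hence $C_f\le4$.

For the lower bound in (i), take $\lambda$ as in Corollary \ref{cor.const} with
$C=C_f$. Then $\lambda(1)\le r(1)$, and
\[
V^2(P_J,Q_J)=\sigma_J[\,|u-1|\,]^2\le\lambda(1)\,\sigma_J[h_\lambda]
\le r(1)\,C_f\,D_f(P_J,Q_J).
\]
This extends to all pairs by (\ref{mix}) and by passing to the partition
$\{q>p\}$, $\{q\le p\}$, which preserves $V$. Thus $c_f\ge1/[r(1)C_f]$.

Finally, take $f(u)=(u-1)_+^2$, for which $r=\infty$ on $(0,1)$ and $r=1$ on
$(1,\infty)$. Let $\kappa=w_a/w_b=(1-a)/(b-1)$. A line below $r$ has
$\lambda(1)\le1$, that is, $\lambda(a)/\kappa+\lambda(b)\le1+1/\kappa$. Hence
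$\sigma_J[h_\lambda]/\sigma_J[f]=\kappa/\lambda(a)+1/\lambda(b)
\ge4\kappa/(1+\kappa)$, which tends to $4$ as $b\downarrow1$. \done

{\sc Remark}. Any bound on the contraction coefficient of $D$ or $\chi^2$, such as
the percolation bounds for networks in \cite{PW}, now applies to every regular
$f$-divergence, and the factor $C_f$ is paid only once. For example,
$\eta_f(K_1\cdots K_n)\le C_f\prod_i\eta_2(K_i)$.

\section{Equality of contraction coefficients}

If the chord of $r$ on $J$ lies below $r$, we may use it in (\ref{idea}). Then
$h_\lambda$ and $\tf$ agree at $a$ and $b$, so nothing is lost. The next theorem
shows that this is the only way in which $\eta_f$ can coincide with $\eta_2$, and
that very small channels suffice to detect a failure.

\begin{theorem}\label{thm.equal}
{\bf (Divergences which contract like $\chi^2$).} The following are equivalent.
\begin{itemize}
\item[(a)] $\eta_f(K)=\eta_2(K)$ for every channel $K$.
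\item[(b)] $\eta_f(K)\le\eta_2(K)$ for every $2\times3$ stochastic matrix $K$.
\item[(c)] $r$ is finite and, whenever $0<a<1<b$, it lies above its chord on
$[a,b]\setminus\{1\}$.
\item[(d)] $f$ is regular and $\rho(u)=[r(u)-r(1)]/(u-1)$ is nonincreasing on
$(0,\infty)\setminus\{1\}$.
\end{itemize}
\end{theorem}

\pf Clearly (a) implies (b).

{\em (b) implies (c).} Fix $J$, a point $u_0=\theta a+(1-\theta)b\ne1$ with
$0<\theta<1$, and $\ell\in\Lambda_J$. Put
\[
x=\theta\,\frac{\ell(a)^2}{\ell(u_0)^2},\qquad
y=(1-\theta)\,\frac{\ell(b)^2}{\ell(u_0)^2}.
\]
By the Cauchy--Schwarz inequality, $1/\lambda(u_0)\le x/\lambda(a)+y/\lambda(b)$
for every $\lambda\in\Lambda_J$. Let $\tau=\min\{w_a/x,\,w_b/y\}$, and define a
positive measure $\nu$ on $\{a,u_0,b\}$ by
\[
(u-1)^2\nu=\tau\,\delta_{u_0}+(w_a-\tau x)\,\delta_a+(w_b-\tau y)\,\delta_b.
\]
It has at most two atoms, and $\nu[h_\lambda]\le\sigma_J[h_\lambda]$ for every
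$\lambda$. For small $\epsilon>0$, complete $\epsilon\nu$ to a measure
$\sigma\in\Sigma_J$ by putting the missing mass at a single point
$v=1+O(\epsilon)$. Since $1/\lambda(v)\le1/\lambda(a)+1/\lambda(b)$, we have
$\sigma[h_\lambda]\le(\epsilon+O(\epsilon^2))\,\sigma_J[h_\lambda]$ uniformly in
$\lambda$. By Lemma \ref{lem.profile}, $\sigma$ is the profile of a $2\times3$
matrix with $\eta_2\le\epsilon+O(\epsilon^2)$. Now (b) gives
\[
\epsilon\,\nu[\tf]\le\sigma[\tf]\le(\epsilon+O(\epsilon^2))\,\sigma_J[\tf].
\]
Hence $\nu[\tf]\le\sigma_J[\tf]$, which means that
\begin{equation}\label{three}
\frac1{r(u_0)}\le\frac x{r(a)}+\frac y{r(b)}.
\end{equation}

Suppose that $r(a)=\infty$ for some $a<1$. Letting $\ell(a)\to\infty$ with
$\ell(b)$ fixed, we find from (\ref{three}) that $\tf$ vanishes on $(a,b)$ for
every $b>1$. Symmetrically, if $r(b)=\infty$ for some $b>1$, then $\tf$ vanishes on
$(0,b)$. Each case leads to the other and makes $f$ affine. So $r$ is finite, and
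we may take for $\ell$ its chord on $J$. The right hand side of (\ref{three}) is
then $1/\ell(u_0)$, which proves (c).

{\em (c) implies (d).} Fix $1<u<b$, and let $a\uparrow1$ along a sequence on which
$r(a)$ tends to $L=\limsup_{a\uparrow1}r(a)$. By (c),
\begin{equation}\label{onesided}
r(u)\ge\frac{b-u}{b-1}\,L+\frac{u-1}{b-1}\,r(b).
\end{equation}
Thus $L$ is finite and $\liminf_{u\downarrow1}r(u)\ge L$. Together with the
symmetric statement, this shows that $r$ has a finite limit $r(1)=L$. The limit is
positive because $r$ lies above a positive chord. Now (\ref{onesided}) says that
$\rho(u)\ge\rho(b)$, so $\rho$ is nonincreasing on $(1,\infty)$. In the same way it
is nonincreasing on $(0,1)$. Finally, $r(1)$ lies above the chord on $[a,b]$, which
means that $\rho(a)\ge\rho(b)$ for $a<1<b$.

{\em (d) implies (a).} On $J$, the graph of $r$ lies above the broken line through
its points with abscissas $a$, $1$ and $b$. This broken line is concave, since
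$\rho(a)\ge\rho(b)$, and so it lies above the chord. Taking the chord as $\lambda$
in Corollary \ref{cor.const} gives $\eta_f\le\eta_2$. The reverse inequality is in
Corollary \ref{cor.binary}. \done

{\sc Remark}. Condition (d) ties together the two conditions which appear in
\cite{Gilardoni}. Suppose that $f$ is four times differentiable at $1$, and let
\[
c_2=\frac{f''(1)}2>0,\qquad
c_4=\frac1{72}\left[3f^{(4)}(1)-\frac{4f'''(1)^2}{f''(1)}\right]
\]
be the coefficients of $V^2$ and $V^4$ found there. Inverting the Taylor expansion
of $1/r$ gives
\begin{equation}\label{expansion}
\rho(1+t)=-\frac{f'''(1)}{6c_2^2}-\frac{c_4}{c_2^2}\,t+o(t).
\end{equation}
The sufficient condition of \cite{Gilardoni} for $D_f\ge c_2V^2$ is that
$\rho\ge\rho(1)$ on $(0,1)$ and $\rho\le\rho(1)$ on $(1,\infty)$. Hence the
identity $\eta_f\equiv\eta_2$ implies both this condition and $c_4\ge0$.

\medskip
The following sufficient condition is often immediate.

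\begin{corollary}\label{cor.concave}
If $\phi$ is any positive concave function on $(0,\infty)$, then
$f(u)=(u-1)^2/\phi(u)$ is convex and $\eta_f\equiv\eta_2$.
\end{corollary}

\pf The function $x^2/y$ is jointly convex and nonincreasing in $y>0$, so $f$ is
convex. Since $r=\phi$, condition (c) holds. \done

For instance, $\int(q-p)^2/\min\{p,q\}\,d\mu$ has the same contraction coefficient
as $D$ for every channel. So does the divergence given by $\phi(u)=\min\{2,u\}$,
whose generator is not differentiable at $2$. Neither generator is operator convex.

\begin{corollary}\label{cor.power}
For every real $\alpha$ and every channel,
$\eta_2\le\eta_{(\alpha)}\le4\,\eta_2$. Moreover, $\eta_{(\alpha)}\equiv\eta_2$ if
and only if $-1\le\alpha\le2$.
\end{corollary}

\pf Here $1/r(u)=\int_0^1(1-t)[1+t(u-1)]^{\alpha-2}\,dt$ is monotone, so Theorem
\ref{thm.finite}(ii) and Corollary \ref{cor.binary} give the inequalities. For
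$-1\le\alpha\le2$ the generator is operator convex, and equality is the theorem of
\cite{CRS} (it also follows from Lemma \ref{lem.reduce} and Corollary
\ref{cor.concave}). For all other $\alpha$ we have
$c_4=(\alpha+1)(2-\alpha)/72<0$, and (\ref{expansion}) contradicts (d). \done

\section{Higher-order conditions and less noisy channels}

In this section all alphabets are finite. For channels with the same input
alphabet, $K$ is {\em less noisy} than $K'$, written $K\succeq K'$, if
$D(PK',QK')\le D(PK,QK)$ for all $P$ and $Q$. By \cite[Theorem 1]{MP}, one obtains
the same relation with $\chi^2$ in place of $D$. For channels with inputs $\{a,b\}$
and profiles $\sigma$ and $\sigma'$, it follows from (\ref{chi}), and from
continuity when $R$ is a point mass, that
\begin{equation}\label{lessnoisy}
K\succeq K'\quad\Longleftrightarrow\quad
\sigma'[h_\lambda]\le\sigma[h_\lambda]\ \mbox{ for all }\lambda\in\Lambda_J.
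\end{equation}

We say that $D_f$ {\em respects} a pair $K\succeq K'$ if
$D_f(PK',QK')\le D_f(PK,QK)$ for all $P$ and $Q$. It respects the pair {\em with
side information} if the same inequality holds for $K\otimes I$ and $K'\otimes I$,
where $I$ is the noiseless channel on any finite set. This is equivalent to
requiring that $D_{f_\gamma}$ respect the pair for every $\gamma>0$, where
\[
f_\gamma(u)=f(\gamma u)-f(\gamma).
\]
Indeed, suppose that a value $j$ of the side information has probabilities
$p_j,q_j>0$ and gives rise to conditional input laws $P_j,Q_j$. Its contribution to
the output divergence is $p_j[D_{f_\gamma}(P_jK,Q_jK)+f(\gamma)]$ with
$\gamma=q_j/p_j$. If $p_jq_j=0$, the contribution does not depend on the channel.
Conversely, any triple $(\gamma,P_1,Q_1)$ arises from two-valued side information
with $P_2=Q_2$.

Call an output of a binary input channel {\em ambiguous} if it has positive
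probability under both inputs. A channel without ambiguous outputs is noiseless,
and one with a single ambiguous output is a possibly asymmetric erasure channel.
The condition $\eta_2(K')\le s$ says that $K'$ is dominated by a symmetric erasure
channel, so Section 4 belongs to the first step of a scale indexed by the number of
ambiguous outputs. We now identify the whole scale.

Recall that $f$ is {\em matrix convex of order $n$} if
$f(tA+(1-t)B)\le tf(A)+(1-t)f(B)$ for $0\le t\le1$ and all positive definite
$n\times n$ matrices $A,B$ \cite{Kraus}. It is {\em operator convex} if this holds
for every $n$. We need two known results. Divided differences are denoted by
$\phi[x_0,\ldots,x_k]=\sum_i\phi(x_i)/\prod_{j\ne i}(x_i-x_j)$.

\begin{itemize}
\item[(H)] (Hein\"avaara \cite[Theorem 1.4 and Corollary 1.6]{Heinavaara}.) A
function $f$ on an open interval is matrix convex of order $n$ if and only if
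$(fq^2)[x_0,\ldots,x_{2n}]\ge0$ for all distinct $x_0,\ldots,x_{2n}$ and all real
polynomials $q$ of degree at most $n-1$. If $n\ge2$, such a function is of class
$C^2$.
\item[(BS)] (Bendat and Sherman \cite{BS}; see also \cite[Section V.4]{Bhatia}.) A
function which is operator convex on an open interval containing $J$ is, on $J$,
the sum of an affine function and an integral of functions $h_\lambda$,
$\lambda\in\Lambda_J$, with respect to a positive measure.
\end{itemize}

\begin{theorem}\label{thm.hier}
{\bf (Matrix convexity as a data processing inequality).} Let $n\ge1$. Then $f$ is
matrix convex of order $n$ if and only if $D_f$ respects, with side information,
every pair $K\succeq K'$ of binary input channels in which $K$ has at most $n-1$
ambiguous outputs.
\end{theorem}

\pf Suppose that $f$ is matrix convex of order $n$. So is each $f_\gamma$, and it
is enough to show that $D_f$ respects the pair. By (\ref{mix}) and lower
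semicontinuity we may take $(P,Q)=(P_J,Q_J)$. Let $\sigma$ and $\sigma'$ be the
profiles of $K$ and $K'$. An output which is not ambiguous has likelihood ratio $a$
or $b$. Hence $\sigma$ is carried by $\{a,b\}\cup S$, where $S\subset(a,b)$ has at
most $n-1$ points. Lemma \ref{lem.majorant} in the Appendix provides a function
$G$, operator convex on an open interval containing $J$, such that $G\ge f$ on $J$
and $G=f$ on $\{a,b\}\cup S$. By (BS) and (\ref{lessnoisy}),
\[
\sigma'[f]\le\sigma'[G]\le\sigma[G]=\sigma[f].
\]

For the converse, fix $0<x_0<\cdots<x_{2n}$ and a polynomial $q\ne0$ of degree at
most $n-1$. Let $\nu$ be the signed measure on these points given by
$\nu[\phi]=(\phi q^2)[x_0,\ldots,x_{2n}]$. By (H) we must show that $\nu[f]\ge0$.
The positive part $\nu_+$ is carried by the points with even index. The negative
part $\nu_-$ is carried by the $n$ points with odd index, and it is not zero. For
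reasons of degree $\nu$ annihilates affine functions, so $\nu_+$ and $\nu_-$ have
the same mass and the same mean $\gamma\in(x_0,x_{2n})$.

We claim that
\begin{equation}\label{positive}
\nu\left[\frac{(u-t)^2}{\lambda(u)}\right]\ge0
\end{equation}
for every real $t$ and every affine $\lambda$ which is positive on $[x_0,x_{2n}]$.
The polynomial $N(u)=(u-t)^2q(u)^2$ is nonnegative and has degree at most $2n$. If
$\lambda$ is constant, the left hand side is the coefficient of $u^{2n}$ in
$N/\lambda$, which is nonnegative. Otherwise let $y$ be the zero of $\lambda$. Then
$N/\lambda-N(y)/\lambda$ is a polynomial of degree less than $2n$, and the left
hand side equals $N(y)(\lambda')^{2n}/\prod_i\lambda(x_i)\ge0$.

Let $\sigma$ and $\sigma'$ be the normalized images of $\nu_+$ and $\nu_-$ under
$u\mapsto u/\gamma$. They belong to $\Sigma_J$ for $J=[x_0/\gamma,x_{2n}/\gamma]$.
Let $K$ and $K'$ be the corresponding channels (\ref{canonical}). Then
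$K\succeq K'$ by (\ref{lessnoisy}) and (\ref{positive}). The only outputs of $K$
which can be ambiguous are $x_2/\gamma,x_4/\gamma,\ldots,x_{2n-2}/\gamma$. The
hypothesis therefore gives $\sigma'[f_\gamma]\le\sigma[f_\gamma]$, that is,
$\nu[f]\ge0$. \done

The two cases of most interest can be stated without reference to ambiguous
outputs. The ``if'' part of (i) is the theorem of Makur and Zheng \cite{MZ}.

\begin{corollary}\label{cor.hier}
(i) $D_f$ respects every pair $K\succeq K'$ if and only if $f$ is operator convex.

\noindent(ii) $\eta_{f_\gamma}\equiv\eta_2$ for every $\gamma>0$ if and only if $f$
is matrix convex of order $2$.
\end{corollary}

\pf (i) Let $f$ be operator convex. Given $P$ and $Q$, the binary input channel
with rows $PK,QK$ is less noisy than the one with rows $PK',QK'$, and Theorem
\ref{thm.hier} applies to these two channels. Conversely, take $\nu$ as in the
preceding proof, for any $n$. Instead of rescaling, add to both $\nu_+$ and $\nu_-$
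the same atom, at $\frac12$ or at $2$, so that their common mean becomes $1$. After
normalization they are the profiles, on a large enough $J$, of channels $K$ and
$K'$. By (\ref{positive}) we still have $K\succeq K'$. Hence $\nu[f]\ge0$, and $f$
is operator convex by (H).

(ii) If $f$ is matrix convex of order $2$, so is $f_\gamma$. Its ratio $r$ is then
concave by Lemma \ref{lem.reduce}, and Corollary \ref{cor.concave} applies.
Conversely, suppose that $\eta_{f_\gamma}\equiv\eta_2$ for all $\gamma$, and let
$0<a<\gamma<b$. Condition (c) of Theorem \ref{thm.equal} for $f_\gamma$ gives a
majorant of $f$ on $[a,b]$ which is an affine function plus
$(u-\gamma)^2/\lambda(u)$, with $\lambda$ affine and positive, and which agrees
with $f$ at $a$, $\gamma$ and $b$. This is the conclusion of Lemma
\ref{lem.majorant} for $n=2$, and it passes from $f$ to its rescalings. Nothing
else was used in the first half of the proof of Theorem \ref{thm.hier}. The second
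half now shows that $f$ is matrix convex of order $2$. \done

{\sc Remark}. For $f$ of class $C^4$ with $f''>0$, matrix convexity of order $2$ is
equivalent to $3f''f^{(4)}\ge4(f''')^2$ on $(0,\infty)$; see Hansen and Tomiyama
\cite{HT}. Thus (ii) says that all the rescalings of $f$ contract like $\chi^2$
exactly when all of them have a nonnegative fourth-order Pinsker coefficient $c_4$.

\section{A note about fixed inputs and larger alphabets}

Lemma \ref{lem.binary} depends on the freedom to vary both $P$ and $Q$. When $P$ is
fixed, the coefficients of $D$ and $\chi^2$ already differ \cite{AG}, and our
arguments do not give the best constants for that problem. Also, Corollary
\ref{cor.const} expresses $C_f$ as an optimization over a few real parameters, but
we have not solved it in closed form for the power divergences with
$\alpha\notin[-1,2]$. Corollary \ref{cor.power} places these constants in $(1,4]$.

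Theorems \ref{thm.range}, \ref{thm.finite} and \ref{thm.equal} hold for arbitrary
alphabets, whereas Theorem \ref{thm.hier} is exact for binary inputs. Suppose that
$D_f$ is required to respect, with side information, all pairs $K\succeq K'$ in
which $K$ has any number of inputs and at most $m\ge2$ outputs. The argument of
Corollary \ref{cor.hier}(i) shows that matrix convexity of order $m+1$ is
sufficient. The channels built in the proof of Theorem \ref{thm.hier} show that
order $m-1$ is necessary. We do not know the exact condition between these two.

\section{Appendix}

Here functions need not vanish at $1$. The first lemma lowers the order of a matrix
convex function by one. It is in the spirit of the Schur--Nevanlinna algorithm, and
a related transformation is studied in \cite{HT}. For a differentiable $f$ and
$s>0$, write
\[
f(u)=T(u)+(u-s)^2g(u),
\]
where $T$ is the tangent to $f$ at $s$. When $s=1$, $1/g$ is the ratio $r$.

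\begin{lemma}\label{lem.reduce}
Let $n\ge2$, and let $f$ be matrix convex of order $n$ on $(0,\infty)$ and not
affine. Then $g>0$, and $-1/g$ is matrix convex of order $n-1$.
\end{lemma}

\pf Since $f$ is convex and of class $C^2$, $g$ is nonnegative and extends
continuously to $s$. Fix $0<x_0<\cdots<x_{2n-2}$ and put
$e_i=1/\prod_{j\ne i}(x_i-x_j)$, which has the sign of $(-1)^i$. If $p$ is a
polynomial of degree at most $n-1$, then $Tp^2$ has degree less than $2n$. Letting
two of the points in (H) tend to $s$, we obtain
\begin{equation}\label{form}
\sum_ie_i\,g(x_i)\,p(x_i)^2=(fp^2)[s,s,x_0,\ldots,x_{2n-2}]\ge0.
\end{equation}
This holds first when no $x_i$ equals $s$, and the sum is then nonnegative in
general by continuity.

As $f$ is also matrix convex of order $2$, we may use (\ref{form}) with three
points. If $g(x_0)=0$, the choice $p(u)=u-x_2$ gives $g(x_1)=0$, so $g$ vanishes to
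the right of any of its zeros. Symmetrically it vanishes to the left, and $f$ would
be affine. Hence $g>0$.

Consider on $\mathbb R^{2n-1}$ the bilinear form
$B(\phi,\psi)=\sum_ie_i\,g(x_i)\,\phi_i\psi_i$. It is negative definite on the
subspace of dimension $n-1$ spanned by the odd coordinates. So it cannot be
nonnegative on a subspace of dimension $n+1$. By (\ref{form}), it is nonnegative on
the $n$-dimensional subspace $\mathcal P$ formed by the values of polynomials of
degree at most $n-1$. Let $q$ have degree at most $n-2$, and put
$\psi_i=q(x_i)/g(x_i)$. For $p\in\mathcal P$ we have
$B(p,\psi)=(pq)[x_0,\ldots,x_{2n-2}]=0$, because $pq$ has degree at most $2n-3$. If
$B(\psi,\psi)$ were positive, then $\psi\notin\mathcal P$ and $B$ would be
nonnegative on $\mathcal P+\mathbb R\psi$, which is impossible. Therefore
\[
(q^2/g)[x_0,\ldots,x_{2n-2}]=B(\psi,\psi)\le0,
\]
and the conclusion follows from (H). \done

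\begin{lemma}\label{lem.majorant}
Let $f$ be matrix convex of order $n$ on $(0,\infty)$, let $0<a<b<\infty$, and let
$S\subset(a,b)$ have at most $n-1$ points. There is a function $G$, operator convex
on an open interval containing $[a,b]$, such that $G\ge f$ on $[a,b]$ and $G=f$ on
$\{a,b\}\cup S$.
\end{lemma}

\pf We use induction on $n$. If $S$ is empty or $f$ is affine, take the chord of
$f$. Otherwise $n\ge2$, and we choose $s\in S$. By Lemma \ref{lem.reduce}, the
induction hypothesis applies to $-1/g$ and $S\setminus\{s\}$. It gives an operator
concave $\phi$ with $\phi\le1/g$ on $[a,b]$ and with equality on
$\{a,b\}\cup(S\setminus\{s\})$. Being concave and positive at $a$ and $b$, $\phi$
is positive on an open interval containing $[a,b]$. On this interval put
\[
G(u)=T(u)+\frac{(u-s)^2}{\phi(u)}.
\]
Then $G\ge f$ on $[a,b]$, with equality on $\{a,b\}\cup S$. For Hermitian $X$ and
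positive definite $Y$, the map $(X,Y)\mapsto XY^{-1}X$ is jointly convex \cite{LR}
and nonincreasing in $Y$. Composing it with $A\mapsto(A-sI,\phi(A))$ shows that $G$
is operator convex. \done

\end{document}
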